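\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{as}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\e}{\varepsilon}
\newcommand{\CM}{G_{CM}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Ricci lower bounds on Hilbert-Schmidt groups]{Ricci lower bounds and heat kernel measures on Hilbert-Schmidt groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

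\begin{abstract}
An increasing union of finite-dimensional unimodular Lie algebras is shown to carry an inner product with Ricci curvature bounded below, uniformly in the dimension, if and only if the real parts of the eigenvalues of each $\ad x$ are square summable. For the general linear and symplectic Hilbert-Schmidt groups no inner product has this property. For the orthogonal and triangular groups some trace class inner products do, and their heat kernel measures are quasi-invariant. For the product weights studied by Gordina, we prove that quasi-invariance of the heat kernel measure fails exactly in the directions where the Ricci curvature is $-\infty$.
\end{abstract}

\keywords{infinite-dimensional Lie groups, Ricci curvature, heat kernel measure, quasi-invariance}

\maketitle

\renewcommand{\contentsname}{Table of Contents}
\tableofcontents

\section{Introduction}

This article answers a question raised by M.~Gordina in \cite[Section 5]{Gor05}: can the inner product on the Lie algebra of a Hilbert-Schmidt group be chosen so that the Ricci curvature is bounded below? Sections \ref{S:def}--\ref{S:classical} are geometric and give the answer. In Sections \ref{S:QI} and \ref{S:sing} we turn to the heat kernel measures which prompted the question.

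\subsection{Motivation: curvature and quasi-invariance}
Brownian motion on a group of operators $I+x$, with $x$ Hilbert-Schmidt, is determined by an inner product on the Lie algebra with trace class covariance \cite{Gor00}. One would like its law to be quasi-invariant under the Cameron-Martin subgroup, as Wiener measure is. A standard sufficient condition is a uniform lower bound on the Ricci curvature of finite-dimensional subgroups.

Gordina computed this curvature for the general, orthogonal and upper triangular algebras when the matrix units carry product weights $\lambda_i\lambda_j$, and found the value $-\infty$ \cite[Theorems 6.1, 6.8, 6.10]{Gor05}. Two problems remain. The divergence might be caused by the weights rather than by the group. Also, the failure of a sufficient condition does not decide whether the measure is quasi-invariant.

\subsection{Description of the results}
Let $\g=\bigcup_n\g_n$ be an increasing union of finite-dimensional unimodular Lie algebras, and let $\sigma(x)$ be the sum of $(\re\mu)^2$ over the eigenvalues $\mu$ of $\ad x$. Our main result, Theorem \ref{T:main}, is that
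\[
\text{some inner product on $\g$ has }\ \inf_n\Ric_n>-\infty
\quad\Longleftrightarrow\quad
\sigma(x)<\infty\ \text{ for all }x\in\g .
\]
Nothing is assumed about the form of the inner product. Necessity comes from a sharp inequality for arbitrary left-invariant metrics in finite dimensions, Theorem \ref{T:fd}. When the condition holds and $\g$ consists of Hilbert-Schmidt operators, the inner product can be chosen with trace class covariance, continuous bracket and bounded Ricci curvature.

For the general linear and symplectic algebras the divergence is therefore unavoidable: for every inner product the least Ricci curvature in rank $n$ is at most $-cn$, with $c>0$. For the orthogonal and triangular algebras it is caused by the weights. Other weights give quasi-invariant heat kernel measures (Corollary \ref{C:QI}), and in the orthogonal case even positive Ricci curvature.

Finally we settle the quasi-invariance problem for the product weights themselves. The heat kernel measure is singular with respect to its translate by any Cameron-Martin element, apart from orthogonal operators commuting with the weights (Theorem \ref{T:sing}). We do not know whether some other inner product on the general linear or symplectic algebra gives a quasi-invariant measure. Theorem \ref{T:main} shows that this could not be proved from a uniform Ricci bound.

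\subsection{Historical comments}
The closest earlier work is \cite{Gor05}, which builds on Milnor \cite{Mil}, and the paper of Wu \cite{Wu}. Wu carried out the analogous computation for an infinite-dimensional symplectic group, again found $-\infty$ in most directions, and pointed out that quasi-invariance might fail. Ricci bounds and quasi-invariance are known for loop groups \cite{Dr}, Heisenberg-like groups \cite{DG08} and semi-infinite nilpotent groups \cite{Mel}. The passage from a Ricci bound to quasi-invariance in Section \ref{S:QI} is the method of Driver and Gordina \cite{DG09}. What we add there is the metrics to which it applies.

Several tools are borrowed. Bounding growth rates of Jacobi fields by integrating the Riccati equation goes back at least to Freire and Ma\~n\'e \cite{FM}. Volumes of nilpotent orbits are used in \cite{BL} to study Einstein metrics. The rescaling in Section \ref{S:main} is an In\"on\"u-Wigner contraction \cite{IW}, and the metric of Proposition \ref{P:so} is of the type obtained by shrinking along subgroups, as in \cite{Che}. In Section \ref{S:sing}, the spectral parameter was suggested by characteristic functions of operator colligations (see \cite{Ner}), and the cone estimate is a standard one for exponential dichotomies \cite{Cop}.

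\section{Ricci curvature: definitions and preliminaries}\label{S:def}

All vector spaces are real. For an operator $A$ on a Hilbert space, $A^T$ is its adjoint, $A^s=(A+A^T)/2$, and $\|A\|$, $\|A\|_2$ are its operator and Hilbert-Schmidt norms. We write $HS$ for the Hilbert-Schmidt operators on $H=\ell^2$. In finite dimensions put
\[
\tau(A)=\sum_\mu(\re\mu)^2 ,
\]
where $\mu$ runs over the complex eigenvalues of $A$, with multiplicity. Schur triangularization gives $\tau(A)\le\|A^s\|_2^2$, with equality for normal $A$.

\begin{as}\label{A:g}
The Lie algebra $\g$ is the union of finite-dimensional unimodular subalgebras $0=\g_0\subseteq\g_1\subseteq\cdots$.
\end{as}

\begin{nota}
For $x\in\g_n$ let $\ad_nx$ be the restriction of $\ad x$ to $\g_n$. Set $\sigma_n(x)=\tau(\ad_nx)$ and $\sigma(x)=\sup_n\sigma_n(x)$.
\end{nota}

The sequence $\sigma_n(x)$ is nondecreasing, and $\sigma$ does not depend on the choice of the $\g_n$. An inner product $(\cdot,\cdot)$ on $\g$, with norm $|\cdot|$, defines a left-invariant metric on a connected group $G_n$ with Lie algebra $\g_n$. By \cite[Corollary 7.38]{Bes}, its Ricci curvature is the quadratic form
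\begin{equation}\label{E:Ric}
\Ric_n(x)=-\|(\ad_nx)^s\|_2^2+\frac14\sum_{\xi,\xi'}([\xi,\xi'],x)^2 ,
\end{equation}
where $\xi,\xi'$ run over an orthonormal basis of $\g_n$.

The following is the class of inner products described in \cite[Remark 4.2]{Gor05}.

\begin{df}
Let $\g\subset HS$. An inner product is \emph{admissible} if $(x,y)=(x,Q^{-1}y)_{HS}$, where $Q$ is a positive injective trace class operator on the closure of $\g$ in $HS$ which preserves every $\g_n$.
\end{df}

In this case the completion $\g_\infty$ of $\g$ is a subspace of $HS$. We use orthonormal bases $\{\xi_\alpha\}$ of $\g$ which contain a basis of each $\g_n$. They satisfy $\sum_\alpha\|\xi_\alpha\|_2^2=\tr Q$.

\begin{rem}
For an admissible inner product, $\g_n^\perp$ is also the Hilbert-Schmidt orthogonal complement. Hence $[\g_n,\g_n^\perp]\subseteq\g_n^\perp$ if $\g_n$ is closed under transposition, and also for the triangular algebra. The formula for the Levi-Civita connection then gives $\nabla_xy\in\g_n$ for $x,y\in\g_n$. So in all the examples below $\Ric_n$ is the truncated Ricci curvature of \cite[Definition 5.2]{Gor05}.
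\end{rem}

\begin{prop}\label{P:point}
For an admissible inner product and $x\in\g$, the limit $\Ric(x)=\lim_n\Ric_n(x)$ exists in $[-\infty,\infty)$. It is finite if and only if $\sup_n\|(\ad_nx)^s\|_2<\infty$. The elements $x$ for which it is finite form a linear subspace, on which $\sigma$ is finite.
\end{prop}

\begin{proof}
We have $|([\xi,\xi'],x)|\le2\|\xi\|_2\|\xi'\|_2\|Q^{-1}x\|_2$. So the last term in \eqref{E:Ric} increases with $n$ to a limit not exceeding $(\tr Q)^2\|Q^{-1}x\|_2^2$. The operator $(\ad_nx)^s$ is a compression of $(\ad_{n+1}x)^s$, so the seminorms $\|(\ad_nx)^s\|_2$ also increase. Their squares dominate $\sigma_n(x)$.
\end{proof}

\section{A sharp inequality in finite dimensions}\label{S:fd}

For a general inner product the last term in \eqref{E:Ric} is not under control, and $\Ric_n(x)$ may be positive even though $\sigma_n(x)$ is large. The next theorem shows that the curvature is then very negative in some other direction.

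\begin{thm}\label{T:fd}
Let $G$ be a connected Lie group with Lie algebra $\h$. Suppose that a left-invariant metric on $G$ satisfies $\Ric\ge-K$, where $K\ge0$. Then for every $x\in\h$
\begin{equation}\label{E:fd}
\sum_{\re\mu>0}(\re\mu)^2\le K|x|^2 ,
\end{equation}
the sum being over the eigenvalues of $\ad x$. In particular $\tau(\ad x)\le2K|x|^2$. For no noncompact semisimple $\h$ can the right side of \eqref{E:fd} be multiplied by a constant smaller than $1$.
\end{thm}

\begin{proof}
Let $a_1>\dots>a_m>0$ be the positive real parts of the eigenvalues, with multiplicities $d_1,\dots,d_m$. We may assume $m\ge1$. Let $F_j\subset\h$ be the real $\ad x$-invariant subspace corresponding to the eigenvalues with $\re\mu\ge a_j$, and put $F_0=0$.

Eigenvalues add under the bracket. Hence $\mathfrak n=F_m$ is a subalgebra, each $F_j$ is an ideal in it, and $\ad\mathfrak n$ consists of nilpotent operators on $\h$. Let $N\subset G$ be the connected subgroup with Lie algebra $\mathfrak n$. The unipotent group $\Ad N$ is closed in $GL(\h)$ and simply connected. Since $\ad x$ is invertible on $\mathfrak n$, the map $\ad$ is injective on $\mathfrak n$, so $\Ad:N\to\Ad N$ is an isomorphism of Lie groups. It follows that $N$ is closed in $G$.

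For $g\in G$ let $f_j(g)$ be the logarithm of the factor by which $\Ad g^{-1}:F_j\to\h$ multiplies volume. Put $f_0=0$ and $\varphi_j=f_j-f_{j-1}$. The derivative of $f_j$ along a left-invariant field $y$ is minus the trace of $\ad y$ compressed to the subspace $\Ad(g^{-1})F_j$. Thus $\varphi_j$ is Lipschitz. Moreover
\begin{equation}\label{E:ends}
\varphi_j=0\ \text{ on }N,\qquad \varphi_j(\exp Tx)=-Td_ja_j .
\end{equation}

Let $\gamma:[0,L]\to G$ be a shortest unit speed geodesic from $N$ to $\exp Tx$. Then $L\le T|x|$, and $L\to\infty$ as $T\to\infty$ by \eqref{E:ends}. The function $r=\dist(N,\cdot)$ is smooth near $\gamma(s)$ for $0<s<L$. Its Hessian $S(s)$ at $\gamma(s)$ satisfies the traced Riccati equation
\begin{equation}\label{E:Riccati}
(\tr S)'+\|S\|_2^2+\Ric(\gamma')=0 .
\end{equation}

For $u\in\mathfrak n$, the right-invariant field $\tilde u$ is a Killing field which preserves $r$. It therefore commutes with $\nabla r$, and $\nabla_{\gamma'}\tilde u=S\tilde u$. Left translation identifies $\tilde u(g)$ with $\Ad(g^{-1})u$. Consequently $(f_j\circ\gamma)'=\tr(\Pi_jS)$, where $\Pi_j$ is the orthogonal projection onto $\{\tilde u(\gamma(s)):u\in F_j\}$. The projections $\Pi_j-\Pi_{j-1}$ are mutually orthogonal and have ranks $d_j$. Bessel's inequality gives
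\begin{equation}\label{E:Bessel}
\sum_j\frac{((\varphi_j\circ\gamma)')^2}{d_j}\le\|S\|_2^2 .
\end{equation}

Let $\chi$ be the continuous function equal to $1$ on $[2,L-2]$, to $0$ outside $[1,L-1]$, and linear in between. Multiply \eqref{E:Riccati} by $\chi^2$ and integrate by parts. For $0<\e<1$ we have $2|\chi\chi'\tr S|\le\e\chi^2\|S\|_2^2+\e^{-1}(\chi')^2\dim\h$, so
\[
(1-\e)\int_2^{L-2}\|S\|_2^2\,ds\le KL+\frac{2\dim\h}{\e}.
\]
By \eqref{E:ends} and the Lipschitz property, the integral of $(\varphi_j\circ\gamma)'$ over $[2,L-2]$ is $-Td_ja_j+O(1)$. Now \eqref{E:Bessel} and the Cauchy-Schwarz inequality yield
\[
(1-\e)\sum_j\frac{(Td_ja_j+O(1))^2}{d_j}\le KL^2+\frac{2L\dim\h}{\e}\le KT^2|x|^2+O(T).
\]
Divide by $T^2$, then let $T\to\infty$ and $\e\to0$. This proves \eqref{E:fd}. Adding the inequalities for $x$ and $-x$ gives the bound on $\tau(\ad x)$.

For sharpness, let $\h=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition and $\mathcal B$ the Killing form. Use the inner product $-\e\mathcal B|_{\mathfrak k}\oplus\mathcal B|_{\mathfrak p}$. The Cartan involution is an isometry, so the Ricci tensor has no mixed terms. It is nonnegative on $\mathfrak k$, because $\ad\mathfrak k$ acts by skew operators. For $x\in\mathfrak p$, formula \eqref{E:Ric} gives
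\[
\Ric(x)=\Big(-\frac{(1+\e)^2}{4\e}+\frac1{4\e}\Big)|x|^2=-\Big(\frac12+\frac\e4\Big)|x|^2 .
\]
Thus $K=\frac12+\frac\e4$ is allowed, while the left side of \eqref{E:fd} is $\frac12\mathcal B(x,x)=\frac12|x|^2$.
\end{proof}

\section{When is the Ricci curvature bounded below?}\label{S:main}

\begin{thm}\label{T:main}
Under Assumption \ref{A:g} the following are equivalent.
\begin{enumerate}
\item $\sigma(x)<\infty$ for every $x\in\g$.
\item There are an inner product on $\g$ and a constant $K$ such that $\Ric_n(x)\ge-K|x|^2$ for all $n$ and all $x\in\g_n$.
\end{enumerate}
If $\g\subset HS$, they are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{2}
\item For some admissible inner product, $\Ric(x)>-\infty$ for every $x\in\g$.
\item For every $\delta>0$ there is an admissible inner product with $\tr Q\le\delta$ such that, for all $n$ and all $x,y\in\g_n$,
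\[
|\Ric_n(x)|\le\delta|x|^2,\qquad |[x,y]|\le\delta|x||y| .
\]
\end{enumerate}
\end{thm}

The inner products in (4) satisfy both the completeness and the continuity assumptions of \cite{Gor05}. To construct them we first choose inner products on the quotients $V_n=\g_n/\g_{n-1}$, and then choose their scales. Let $\rho_n$ be the adjoint representation of $\g_{n-1}$ on $V_n$. For $y\in\g_m$,
\begin{equation}\label{E:sum}
\sigma(y)=\sigma_m(y)+\sum_{n>m}\tau(\rho_n(y)).
\end{equation}

\begin{lem}\label{L:shape}
Suppose that $\sigma$ is finite on $\g$. There are inner products on the spaces $V_n$ such that for every $m$ and every $y\in\g_m$
\[
c_m(y):=\sum_{n>m}\|\rho_n(y)^s\|_2^2+\sup_{n>m}\big\|[\rho_n(y),\rho_n(y)^T]\big\|<\infty .
\]
If $\g\subset HS$, then also $\sup_{n>m}\|\rho_n(y)\|<\infty$.
\end{lem}

\begin{proof}
Fix a Levi subalgebra of $\g_m$, and let $\mathfrak s$ be one of its noncompact simple ideals. Then $\mathfrak s$ contains a copy of $\mathfrak{sl}_2(\R)$, with standard diagonal element $h$. If $\mathfrak s$ acts nontrivially on $V_n$, it acts faithfully, and $\rho_n(h)$ has a nonzero integer eigenvalue. By \eqref{E:sum} this happens for only finitely many $n$. We can therefore choose $m(n)<n$, with $m(n)\to\infty$, such that all noncompact simple ideals of the Levi subalgebra of $\g_{m(n)}$ act trivially on $V_n$.

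Let $Z$ be a composition factor of the $\g_{m(n)}$-module $V_n$, and let $\mathfrak l$ be the image of $\g_{m(n)}$ in $\mathfrak{gl}(Z)$. A Lie algebra with a faithful irreducible representation is reductive \cite[Chapter I, \S6]{Bou}. The semisimple part of $\mathfrak l$ is the image of the Levi subalgebra, so it generates a compact group. By Schur's lemma, the center of $\mathfrak l$ lies in $\R I$ or in $\R I+\R\iota$, where $\iota$ is a complex structure commuting with $\mathfrak l$. Choose an inner product on $Z$ invariant under the compact group and, in the second case, under $\exp\R\iota$. Every element of $\mathfrak l$ is then the sum of a scalar and a skew operator, and so is normal.

Split a composition series of $V_n$ as a sequence of vector spaces, and give $V_n$ the direct sum of these inner products. For $y\in\g_{m(n)}$ we get $\rho_n(y)=D_n(y)+E_n(y)$, with $D_n(y)$ block diagonal and normal, and $E_n(y)$ strictly block upper triangular. Multiplying the norm of the $i$th block by $R^i$ leaves the norm and normality of $D_n(y)$ unchanged, and makes the linear map $E_n$ tend to $0$ as $R\to\infty$. Fix any norm $|\cdot|_0$ on $\g$, and take $R$ so large that for all $y\in\g_{m(n)}$
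\[
\|E_n(y)\|_2\le2^{-n}|y|_0,\qquad \|E_n(y)\|\,\|D_n(y)\|\le2^{-n}|y|_0^2 .
\]
Each $y\in\g$ lies in $\g_{m(n)}$ for all large $n$. For such $n$,
\begin{align*}
\|\rho_n(y)^s\|_2^2&\le2\tau(\rho_n(y))+2\|E_n(y)\|_2^2,\\
\|[\rho_n(y),\rho_n(y)^T]\|&\le4\|E_n(y)\|\|D_n(y)\|+2\|E_n(y)\|^2 .
\end{align*}
With \eqref{E:sum} this gives $c_m(y)<\infty$. Finally, $\|D_n(y)\|$ is the spectral radius of $\rho_n(y)$, which is at most $2\|y\|$ if $\g\subset HS$.
\end{proof}

\begin{lem}\label{L:semi}
Let $\rho$ be a representation of $\h$ on $V$, both finite-dimensional with inner products. Form the orthogonal semidirect product $\h\ltimes V$, with $V$ abelian. If $\mathcal R$ denotes the right side of \eqref{E:Ric}, then for $x\in\h$ and $v\in V$
\[
\mathcal R_{\h\ltimes V}(x+v)=\mathcal R_\h(x)-\|\rho(x)^s\|_2^2+\frac12\sum_\xi([\rho(\xi),\rho(\xi)^T]v,v),
\]
where $\xi$ runs over an orthonormal basis of $\h$.
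\end{lem}

\begin{proof}
The map $x+v\mapsto x-v$ is an isometric automorphism, so there is no mixed term. At $x$, the first term of \eqref{E:Ric} gains $-\|\rho(x)^s\|_2^2$ and the second is unchanged. At $v$, the two terms are $-\frac12\sum_\xi|\rho(\xi)v|^2$ and $\frac12\sum_\xi|\rho(\xi)^Tv|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Theorem \ref{T:fd} shows that (2) implies (1), and Proposition \ref{P:point} shows that (3) implies (1). Clearly (4) implies (3). It remains to derive (2), and (4) when $\g\subset HS$, from (1).

Identify $V_n$ with a complement of $\g_{n-1}$ in $\g_n$. If $\g\subset HS$, take the Hilbert-Schmidt orthogonal complement, and add $\|y\|_2^2+\sup_{n>m}\|\rho_n(y)\|^2$ to $c_m(y)$. In either case $c_m$ is finite and homogeneous of degree two. Let $\{y_{n,\alpha}\}_\alpha$ be an orthonormal basis of $V_n$ for the inner product of Lemma \ref{L:shape}. We declare the vectors $\xi_{n,\alpha}=\e_ny_{n,\alpha}$ to be an orthonormal basis of $\g$, where the $\e_n>0$ are chosen inductively. The adjoint and the norms of an operator on $V_n$ do not depend on $\e_n$.

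Suppose that $\e_1,\dots,\e_{n-1}$ are fixed, and consider the structure constants of $\g_n$ in this basis. Those of $\g_{n-1}$, and the $V_n$-components of $[\g_{n-1},V_n]$, do not depend on $\e_n$. All the others are $O(\e_n)$. So, as $\e_n\to0$, the structure constants converge to those of $\g_{n-1}\ltimes V_n$. The form \eqref{E:Ric} is polynomial in the structure constants. Given $\delta>0$, we can thus take $\e_n$ so small that
\begin{enumerate}
\item[(a)] $\sum_\alpha c_n(\xi_{n,\alpha})\le2^{-n}\delta$;
\item[(b)] the brackets of $\g_n$ and $\g_{n-1}\ltimes V_n$ differ by at most $2^{-n}\delta|x||y|$, and their forms \eqref{E:Ric} differ by at most $2^{-n}\delta|x|^2$.
\end{enumerate}

Let $x\in\g_N$. Write $x=\sum_nx_n$ with $x_n\in V_n$, and put $x_{<n}=x_1+\dots+x_{n-1}$. Applying (b) and Lemma \ref{L:semi} for $n=1,\dots,N$ gives
\[
|\Ric_N(x)|\le\delta|x|^2+\sum_{n\le N}\|\rho_n(x_{<n})^s\|_2^2+\frac12\sum_{n\le N}|x_n|^2\sum_{\xi\in\g_{n-1}}\|[\rho_n(\xi),\rho_n(\xi)^T]\| ,
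\]
where $\xi$ runs over basis vectors. By the Cauchy-Schwarz inequality and (a), the first sum is at most $|x|^2\sum_n\sum_{\xi\in\g_{n-1}}\|\rho_n(\xi)^s\|_2^2\le\delta|x|^2$. By (a) again, the last term is at most $\delta|x|^2/2$. Hence $|\Ric_N(x)|\le3\delta|x|^2$, which proves (2).

Now let $\g\subset HS$. The spaces $V_n$ are mutually orthogonal for both inner products, so $Q$ is a direct sum of positive definite operators on the $V_n$. By (a), $\tr Q=\sum\|\xi_{n,\alpha}\|_2^2\le\delta$, and the inner product is admissible. Also (a) gives $\|\rho_n(x_{<n})\|\le\sqrt\delta\,|x|$. By (b), $[x,y]$ differs by at most $\delta|x||y|$ from the orthogonal sum
\[
\sum_n\big(\rho_n(x_{<n})y_n-\rho_n(y_{<n})x_n\big).
\]
Therefore $|[x,y]|\le(2\sqrt\delta+\delta)|x||y|$. Since $\delta$ is arbitrary, (4) follows.
\end{proof}

\section{The classical Hilbert-Schmidt algebras}\label{S:classical}

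Let $\{e_i\}$ be the standard basis of $H$, and write $e_{ij}=e_ie_j^T$ and $X_{ij}=(Xe_j,e_i)$. We consider four algebras of finite matrices:
\begin{itemize}
\item \emph{general}: $\g_n=\mathfrak{gl}_n(\R)$;
\item \emph{symplectic}: $\g_n=\mathfrak{sp}_{2n}(\R)$, defined by $Je_{2i-1}=e_{2i}$, $Je_{2i}=-e_{2i-1}$;
\item \emph{orthogonal}: $\g_n=\mathfrak{so}_n$;
\item \emph{triangular}: $\g_n$ consists of the strictly upper triangular $n\times n$ matrices.
\end{itemize}
Let $\Pi$ be the orthogonal projection of $HS$ onto the closure of $\g$. In the four cases $\Pi X$ is $X$, $\frac12(X+JX^TJ)$, $\frac12(X-X^T)$, and the strictly upper triangular part of $X$. If $x\in\g$ is supported in the first $m$ rows and columns, with $m$ even, then
\begin{equation}\label{E:col}
[x,\Pi(ve_j^T)]=\Pi(xve_j^T),\qquad v\in\R^m,\quad j>m .
\end{equation}
Thus $\ad x$ acts as $x$ on each of the mutually orthogonal spaces $C_j=\Pi(\R^me_j^T)$.

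\subsection{General and symplectic algebras}

\begin{cor}
Let $\g$ be general or symplectic, and let $h=e_{11}-e_{22}$. For every inner product on $\g$ and all $n\ge2$,
\[
\min\{\Ric_n(x):x\in\g_n,\ |x|=1\}\le-\frac{2n}{|h|^2}.
\]
For every admissible inner product, $\Ric=-\infty$ outside a proper subspace of $\g$. In particular $\Ric(x)=-\infty$ whenever the matrix $x$ has an eigenvalue off the imaginary axis.
\end{cor}

\begin{proof}
The positive eigenvalues of $\ad_nh$ are $2$, with multiplicity one, and $1$, with multiplicity $2(n-2)$ or $2(n-1)$. Apply Theorem \ref{T:fd}. If $x$ has an eigenvalue off the imaginary axis, then $\sigma(x)=\infty$ by \eqref{E:col}, and Proposition \ref{P:point} applies.
\end{proof}

\subsection{Orthogonal and triangular algebras}
Here $\sigma=0$, so part (4) of Theorem \ref{T:main} holds. In the orthogonal case there is also an explicit choice.

\begin{prop}\label{P:so}
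Let $\mu_2\ge\mu_3\ge\dots>0$ and $\sum_jj\mu_j^2<\infty$. The inner product on the orthogonal algebra with orthonormal basis $\mu_j(e_{ij}-e_{ji})/\sqrt2$, $i<j$, is admissible, and $\Ric_n$ is positive definite for all $n\ge3$.
\end{prop}

\begin{proof}
Admissibility holds since $\tr Q=\sum_j(j-1)\mu_j^2$. Consider any orthonormal basis $\xi_{ij}=\lambda_{ij}(e_{ij}-e_{ji})/\sqrt2$, with $\lambda_{ij}=\lambda_{ji}>0$. Conjugation by a diagonal matrix of signs is an isometric automorphism, so $\Ric_n$ is diagonal in this basis. For distinct $i,j,k$ we have $[\xi_{ij},\xi_{jk}]=\lambda_{ij}\lambda_{jk}\xi_{ik}/(\sqrt2\lambda_{ik})$. Then \eqref{E:Ric} gives
\begin{equation}\label{E:so}
\Ric_n(\xi_{ij})=\frac14\sum_{k\le n,\ k\ne i,j}\left(\frac{\lambda_{ik}^2\lambda_{jk}^2}{\lambda_{ij}^2}-\lambda_{ij}^2\Big(\frac{\lambda_{ik}}{\lambda_{jk}}-\frac{\lambda_{jk}}{\lambda_{ik}}\Big)^2\right).
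\end{equation}
Take $\lambda_{ij}=\mu_{\max(i,j)}$ and $i<j$. For $k>j$ the summand is $\mu_k^4/\mu_j^2>0$. For $k<j$ it is $2\mu_j^2-\mu_j^4/\mu_{\max(i,k)}^2\ge\mu_j^2$.
\end{proof}

\subsection{Product weights}
Let $\Lambda=\operatorname{diag}(\lambda_i)$, where $\lambda_i>0$ and $\sum\lambda_i^2<\infty$. In the symplectic case assume $\lambda_{2i-1}=\lambda_{2i}$. The \emph{product inner product} is the admissible one given by $|x|=\|\Lambda^{-1}x\Lambda^{-1}\|_2$. These are the weights used in \cite{Gor05}.

\begin{prop}\label{P:prod}
For the product inner product on any of the four algebras, $\Ric(x)>-\infty$ if and only if $x$ is skew and commutes with $\Lambda$.
\end{prop}

\begin{proof}
If $x$ is skew and commutes with $\Lambda$, then $\ad x$ is skew and $\Ric(x)\ge0$. Conversely, the spaces $C_j$ are mutually orthogonal for the product inner product, and $|\Pi(ve_j^T)|$ is a constant multiple of $|\Lambda^{-1}v|$. So each $C_j\subset\g_n$ contributes $\|(\Lambda^{-1}x\Lambda)^s\|_2^2$ to $\|(\ad_nx)^s\|_2^2$. By Proposition \ref{P:point}, $\Ric(x)>-\infty$ forces $\Lambda^{-1}x\Lambda$ to be skew.

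In the triangular case this gives $x=0$. In the other cases $x\mapsto-x^T$ is an isometric automorphism, so $\Lambda^{-1}x^T\Lambda$ is skew too. Thus $x\Lambda^2=-\Lambda^2x^T$ and $x^T\Lambda^2=-\Lambda^2x$. It follows that $x\Lambda^4=\Lambda^4x$, so $x$ commutes with $\Lambda$ and is skew.
\end{proof}

\begin{rem}
For $\lambda_{ij}=\lambda_i\lambda_j$, formula \eqref{E:so} becomes $\frac14\sum_{k\ne i,j}(\lambda_k^4-(\lambda_i^2-\lambda_j^2)^2)$. For $\lambda_i\equiv1$ this is the classical value $(n-2)/4$. It differs from the expression in \cite[Theorem 6.8]{Gor05}, which we do not use.
\end{rem}

\section{Quasi-invariant heat kernel measures}\label{S:QI}

Fix an admissible inner product on $\g\subset HS$. Let $w_\alpha$ be independent real Brownian motions, and put $B=\sum_\alpha w_\alpha\xi_\alpha$ and $\Theta=\sum_\alpha\xi_\alpha^2$. Brownian motion on the group is the solution of
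\begin{equation}\label{E:SDE}
dg=g\,dB+\tfrac12g\Theta\,ds,\qquad g(0)=I ,
\end{equation}
and the \emph{heat kernel measure} $\nu_t$ is the law of $g(t)$ in $I+HS$; see \cite{Gor00}.

We recall some standard facts about this linear equation, which follow from It\^o's formula, the Burkholder-Davis-Gundy inequality and Gronwall's lemma (see \cite{DZ}). The solution is continuous in $I+HS$ and has finite moments of all orders. It is invertible, and $(g^{-1})^T$ solves \eqref{E:SDE} with $\xi_\alpha$ replaced by $-\xi_\alpha^T$. Keeping only the $\xi_\alpha\in\g_n$ gives Brownian motion $g_n$ on the connected subgroup $G_n\subset GL(H)$, and $g_n(t)^{\pm1}-g(t)^{\pm1}\to0$ in $L^2$. In particular $\nu_t$ inherits invariance under inversion from the heat kernels of the unimodular groups $G_n$.

As in \cite{Gor05}, the \emph{Cameron-Martin group} $\CM$ consists of the endpoints of solutions of $k'=ka$, $k(0)=I$, where $a:[0,1]\to\g_\infty$ is piecewise continuous. The distance $d(I,k)$ is the infimum of $\int_0^1|a|\,ds$ over such paths ending at $k$.

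\begin{prop}\label{P:QI}
Suppose that $\Ric_n\ge-K$ for all $n$, where $K\ge0$. Let $t>0$ and $k\in\CM$, and let $\nu_t^k$ be the left or right translate of $\nu_t$ by $k$. Then $\nu_t^k$ is equivalent to $\nu_t$, and for $1<p<\infty$
\begin{equation}\label{E:Harnack}
\Big\|\frac{d\nu_t^k}{d\nu_t}\Big\|_{L^p(\nu_t)}\le\exp\Big(\frac{(p-1)K}{2(1-e^{-Kt})}\,d(I,k)^2\Big).
\end{equation}
For $K=0$, the ratio $K/(1-e^{-Kt})$ means $1/t$.
\end{prop}

\begin{proof}
Driver and Gordina \cite[Theorem 1.6]{DG09} proved \eqref{E:Harnack} for every connected finite-dimensional unimodular group with a left-invariant metric satisfying $\Ric\ge-K$. We pass to the limit as they do.

Let $a$ define a path from $I$ to $k$ of length $\ell$. Projecting $a$ onto $\g_n$ gives a path in $G_n$ of length at most $\ell$. Its endpoint $k_n$ converges to $k$ in $I+HS$, by Gronwall's lemma. Let $C$ be the right side of \eqref{E:Harnack} with $\ell$ in place of $d(I,k)$, and let $q=p/(p-1)$. For bounded continuous $f$, H\"older's inequality gives
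\[
\mathbb E|f(k_ng_n(t))|\le C\big(\mathbb E|f(g_n(t))|^q\big)^{1/q}.
\]
In the limit, $\int|f|\,d\nu_t^k\le C\|f\|_{L^q(\nu_t)}$. This extends to bounded Borel $f$ by density in $L^q(\nu_t+\nu_t^k)$. Hence $\nu_t^k$ has a density of $L^p$ norm at most $C$. Take the infimum over paths, and apply the result to $k^{-1}$ to get equivalence. Right translations are treated in the same way.
\end{proof}

\begin{cor}\label{C:QI}
If $\g\subset HS$ and $\sigma$ is finite on $\g$, then there is an admissible inner product for which every $\nu_t$ is quasi-invariant under left and right translations by $\CM$. This applies to the orthogonal and triangular algebras. For the inner product of Proposition \ref{P:so}, the bound \eqref{E:Harnack} holds with $K=0$.
\end{cor}

\begin{proof}
Combine Proposition \ref{P:QI} with Theorem \ref{T:main}(4) and Proposition \ref{P:so}.
\end{proof}

\section{Singularity for product weights}\label{S:sing}

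\begin{thm}\label{T:sing}
Let $\g$ be any of the four algebras of Section \ref{S:classical}, with a product inner product, and let $t>0$.
\begin{enumerate}
\item If $k\in\CM$ is not an orthogonal operator commuting with $\Lambda$, then the left and right translates of $\nu_t$ by $k$ are singular with respect to $\nu_t$.
\item For $x\in\g$, the measure $\nu_t$ is quasi-invariant under $\{e^{sx}:s\in\R\}$ if and only if $\Ric(x)>-\infty$.
\end{enumerate}
\end{thm}

The idea is that the distant columns of the single operator $g(t)$ supply infinitely many Gaussian-like samples. Their covariances are integrals over the whole path, and enough of these integrals can be recovered to locate its starting point.

\subsection{Averaging over columns}
In this section $g$ solves \eqref{E:SDE} with $g(0)=k\in\CM$, so that $g(t)$ has the left translate of $\nu_t$ as its law. We note that
\begin{equation}\label{E:k}
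k-I,\ \ k^{-1}-I\ \in\ \Lambda\,HS\,\Lambda .
\end{equation}
Indeed, if $a=\Lambda\hat a\Lambda$, then the solution of $k'=ka$ is $I+\Lambda y\Lambda$, where $y\in HS$ solves $y'=(I+y\Lambda^2)\hat a$, $y(0)=0$.

We have $B=\Lambda W\Lambda$, where $W$ is a standard cylindrical Brownian motion on $\Pi(HS)$. In the general, symplectic, orthogonal and triangular cases, the operator $\Theta=\Lambda\sum_{i,j}\Pi(e_{ij})\Lambda^2e_{ij}\Lambda$ equals
\[
\Lambda^4,\qquad\tfrac12\Lambda^4,\qquad\tfrac12\big(\Lambda^4-(\tr\Lambda^2)\Lambda^2\big),\qquad0 .
\]
Thus $\Theta$ is diagonal and $\Theta_{jj}=O(\lambda_j^2)$. The formulas for $\Pi$ also show that for $a,b\in H$
\begin{equation}\label{E:kappa}
(\Pi(ae_j^T),be_j^T)_{HS}\longrightarrow\kappa\,(a,b)\qquad\text{as }j\to\infty,
\end{equation}
where $\kappa=1,\frac12,\frac12,1$ respectively. For an adapted $H$-valued process $a$, put
\[
u_j^a(s)=\int_0^s(ae_j^T,dW)_{HS}.
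\]
Below, $\J_N$ denotes a set of $N$ integers, all larger than $N$.

\begin{lem}\label{L:avg}
Let $a,b$ be continuous adapted $H$-valued processes with bounded fourth moments on $[0,t]$. Suppose that $X_j-u_j^a(t)\to0$ and $Y_j-u_j^b(t)\to0$ in $L^2$, as $j\to\infty$ in $\bigcup_N\J_N$. Then
\[
\frac1N\sum_{j\in\J_N}X_jY_j\longrightarrow\kappa\int_0^t(a,b)\,ds\qquad\text{in }L^1 .
\]
\end{lem}

\begin{proof}
The processes $u_j^a,u_j^b$ are bounded in $L^4$ uniformly in $j$, so we may replace $X_jY_j$ by $u_j^a(t)u_j^b(t)$. By It\^o's formula, the average of these products is
\[
\frac1N\sum_{j\in\J_N}\int_0^t(\Pi(ae_j^T),be_j^T)_{HS}\,ds+\frac1N\int_0^t\Big(\sum_{j\in\J_N}(u_j^ba+u_j^ab)e_j^T,\,dW\Big)_{HS}.
\]
The first term has the stated limit, by \eqref{E:kappa} and dominated convergence. The variance of the second is at most $N^{-2}\sum_{j\in\J_N}\mathbb E\int_0^t|u_j^ba+u_j^ab|^2ds=O(1/N)$.
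\end{proof}

We will apply this lemma to countably many averages, for both initial values $I$ and $k$. Along a single subsequence of $N$, all of them converge almost surely. Call a path \emph{typical} if it satisfies these limit relations. The following observation will be used twice.

\begin{lem}\label{L:typ}
If $\nu_t$ and its left translate by $k$ are not mutually singular, then some typical path starting at $I$ and some typical path starting at $k$ have the same value at time $t$.
\end{lem}

\begin{proof}
By inner regularity, the law of each process is carried by a $\sigma$-compact set of typical paths. The images of these two sets under evaluation at time $t$ are Borel sets carrying the two measures. So they cannot be disjoint.
\end{proof}

\subsection{General, symplectic and orthogonal groups}
Put $g^+=g$ and $g^-=(g^{-1})^T$. Then $g^\pm$ solves \eqref{E:SDE} with noise $W^\pm$, where $W^+=W$ and $W^-=-W^T$. Both noises are standard cylindrical Brownian motions on $\Pi(HS)$. Define
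\[
P^\pm=g^\pm\Lambda^2(g^\pm)^T,\qquad I_0^\pm=I,\qquad I_{r+1}^\pm(s)=\int_0^sI_r^\mp(u)P^\pm(u)\,du .
\]

\begin{lem}\label{L:rec}
For all $r\ge0$ and all $i,l$, in $L^1$,
\[
\kappa\,I_{r+1}^\pm(t)_{il}=\lim_{N\to\infty}\frac1N\sum_{j\in\J_N}\lambda_j^{-2}\,\big(I_r^\mp(t)g^\pm(t)\big)_{ij}\;g^\pm(t)_{lj}.
\]
\end{lem}

\begin{proof}
Since $P^\mp g^\pm=g^\mp\Lambda^2$,
\[
d(I_r^\mp g^\pm)=I_r^\mp g^\pm\Lambda\,dW^\pm\Lambda+\big(\tfrac12I_r^\mp g^\pm\Theta+I_{r-1}^\pm g^\mp\Lambda^2\big)\,ds,
\]
where the last term is absent for $r=0$. Fix $i$ and take the $(i,j)$ entry. The drift is $O(\lambda_j^2)$ in $L^2$. The initial value is $0$ if $r\ge1$, and is $o(\lambda_j)$ by \eqref{E:k} if $r=0$. Therefore
\[
\lambda_j^{-1}\big(I_r^\mp(t)g^\pm(t)\big)_{ij}-u_j^a(t)\to0\quad\text{in }L^2,\qquad a=\Lambda(I_r^\mp g^\pm)^Te_i ,
\]
where $u_j^a$ is formed with $W^\pm$. The case $r=0$ gives the same statement for $\lambda_j^{-1}g^\pm(t)_{lj}$, with $b=\Lambda(g^\pm)^Te_l$. Since $(a,b)=(I_r^\mp P^\pm)_{il}$, Lemma \ref{L:avg} finishes the proof.
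\end{proof}

By induction on $r$, the endpoint of a typical path determines all the $I_r^\pm(t)$. The next, deterministic, lemma extracts information about the starting point from them.

\begin{lem}\label{L:cone}
Let $D$ be a compact self-adjoint operator, let $c>0$ lie outside its spectrum, and let $E$ be its spectral subspace for $(c,\infty)$. Let $\gamma$ be a norm continuous path of invertible operators on $[0,t]$. Denote by $T_z$ the map $y(0)\mapsto y(t)$ for the equation
\[
y'=-z(\gamma D\gamma^{-1}-c)y .
\]
If two such paths have the same $T_z$ for all $z>0$, then they have the same subspace $\gamma(0)E$.
\end{lem}

\begin{proof}
Let $\eta$ be the distance from $c$ to the spectrum of $D$, and let $0<\theta<1$. Choose an invertible $C^1$ path $\tilde\gamma$ uniformly close to $\gamma$, with $\tilde\gamma(0)=\gamma(0)$. Then $w=\tilde\gamma^{-1}y$ solves $w'=-z(D-c+R)w$, where
\[
R=(\tilde\gamma^{-1}\gamma)D(\tilde\gamma^{-1}\gamma)^{-1}-D+z^{-1}\tilde\gamma^{-1}\tilde\gamma' .
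\]
If $\tilde\gamma$ is close enough, then $\|R\|\le\eta\theta^2/2$ on $[0,t]$ for all large $z$. Write $w=w_++w_-$ with $w_+\in E$ and $w_-\perp E$, and put $q=|w_-|^2-\theta^2|w_+|^2$. For large $z$,
\begin{equation}\label{E:cone}
q'\ge2z\big(\eta|w_-|^2+\eta\theta^2|w_+|^2-\|R\||w|^2\big)\ge z\eta|q| .
\end{equation}
We draw two conclusions.

(i) Given $\delta>0$, choose $\theta$ so small that $q(0)$ has a positive lower bound over all unit vectors $y(0)$ with $\dist(y(0),\gamma(0)E)\ge\delta$. Since $q$ is nondecreasing, $|T_zy(0)|$ has a positive lower bound over these vectors and all large $z$.

(ii) Fix $\theta$, and let $\mathcal L_z$ be the space of initial values for which $w_-(t)=0$. Its dimension is $\dim E<\infty$. For these solutions $q\le0$ throughout, and \eqref{E:cone} gives $|w(t)|^2\le e^{-z\eta t}|w(0)|^2$. Thus $\|T_z|_{\mathcal L_z}\|\to0$ as $z\to\infty$.

Take the spaces $\mathcal L_z$ given by (ii) for the first path. By (i), for either path, the distance of their unit vectors from $\gamma(0)E$ tends to $0$ uniformly. As the dimensions are equal, $\mathcal L_z$ converges to $\gamma(0)E$ for both paths.
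\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sing}(1) for these three groups]
By invariance under inversion, it is enough to treat left translates. Suppose the two measures are not singular, and take the two paths of Lemma \ref{L:typ}. On $H\oplus H$ put
\[
D=\begin{pmatrix}0&\Lambda^2\\\Lambda^2&0\end{pmatrix},\qquad
\gamma=\begin{pmatrix}g^+&0\\0&g^-\end{pmatrix},\qquad
A=\gamma D\gamma^{-1}=\begin{pmatrix}0&P^+\\P^-&0\end{pmatrix}.
\]
Let $U_z'=zU_zA$ and $U_z(0)=I$. The coefficient of $z^r$ in the convergent series for $U_z(t)$ has blocks $I_r^\pm(t)$ and $0$. By Lemma \ref{L:rec}, the two paths therefore have the same $U_z(t)$, and hence the same $T_z=e^{czt}U_z(t)^{-1}$.

Let $c>0$ differ from all $\lambda_i^2$, and let $H_c$ be the span of the $e_i$ with $\lambda_i^2>c$. Then $E=\{(v,v):v\in H_c\}$. Lemma \ref{L:cone} gives $(k\oplus(k^{-1})^T)E=E$. This means that $kH_c=H_c$ and that $k^Tkv=v$ for $v\in H_c$. Since $\bigcup_cH_c$ is dense, $k$ is orthogonal. It preserves every $H_c$, so it commutes with $\Lambda$.
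\end{proof}

\subsection{Upper triangular group}

\begin{proof}[Proof of Theorem \ref{T:sing}(1) for this group]
Now $k$ and $g(s)$ are upper triangular with unit diagonal, and $\Theta=0$. Put
\[
P=g\Lambda^2g^T,\qquad M_r=\int_0^t\frac{(t-s)^r}{r!}P(s)\,ds .
\]
There are infinitely many $j$ such that $\lambda_l\le\lambda_j$ for all $l>j$. Choose the sets $\J_N$ among these $j$.

With $a_i=\Lambda g^Te_i$, the equation reads $g_{ij}(s)=k_{ij}+\lambda_ju_j^{a_i}(s)$. By \eqref{E:k} and Lemma \ref{L:avg},
\begin{equation}\label{E:M0}
(M_0)_{il}=\lim_N\frac1N\sum_{j\in\J_N}\lambda_j^{-2}g_{ij}(t)g_{lj}(t).
\end{equation}

The vector $v_j=(g-I)^Te_j$ satisfies $dv_j=dB^T(e_j+v_j)$. Moreover $|v_j(0)|=O(\lambda_j)$ and $\sum_\alpha|\xi_\alpha^Te_j|^2=O(\lambda_j^2)$. The Burkholder-Davis-Gundy and Gronwall inequalities show that $v_j$, and hence $a_j$, is $O(\lambda_j)$ in $L^4$, uniformly on $[0,t]$. It follows that $\|g_{jl}(s)\|_{L^4}\le C\lambda_j\lambda_l$ for all $l>j$. For fixed $i<j$,
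\[
P_{ij}-\lambda_j^2g_{ij}=\sum_{l>j}\lambda_l^2g_{il}g_{jl}.
\]
The $L^2$ norm of this sum is at most $C\lambda_j\sum_{l>j}\lambda_l^4$, which is $o(\lambda_j^3)$ for our choice of $j$. Integrating by parts in time, we obtain in $L^2$
\[
\lambda_j^{-3}(M_r)_{ij}=\int_0^t\frac{(t-s)^r}{r!}u_j^{a_i}(s)\,ds+o(1)=u_j^b(t)+o(1),
\]
where $b(s)=(t-s)^{r+1}a_i(s)/(r+1)!$. Lemma \ref{L:avg} now gives
\begin{equation}\label{E:Mr}
(M_{r+1})_{il}=\lim_N\frac1N\sum_{j\in\J_N}\lambda_j^{-4}(M_r)_{ij}\,g_{lj}(t).
\end{equation}

Suppose the measures are not singular. By \eqref{E:M0} and \eqref{E:Mr}, the two paths of Lemma \ref{L:typ} have the same $M_r$ for all $r$. By the Weierstrass approximation theorem they have the same continuous function $P$. At $s=0$ this says that $k\Lambda^2k^T=\Lambda^2$. The diagonal entries give $\sum_{l>i}\lambda_l^2k_{il}^2=0$ for every $i$, so $k=I$. Right translates again follow by inversion.
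\end{proof}

\subsection{Directions of finite curvature}

\begin{proof}[Proof of Theorem \ref{T:sing}(2)]
If $\Ric(x)=-\infty$, then by Proposition \ref{P:prod} some $e^{sx}$ is not an orthogonal operator commuting with $\Lambda$. Part (1) shows that quasi-invariance fails.

If $\Ric(x)>-\infty$, then $x$ is skew and commutes with $\Lambda$, so each $\Ad e^{sx}$ is an isometry of $\g_\infty$. Let $g(0)=I$. The process $g(s)e^{sx/t}$ solves \eqref{E:SDE} with $B(s)$ replaced by
\[
\int_0^s\Ad(e^{-ux/t})\,dB(u)+\frac st\,x .
\]
The integral has the same law as $B$, and $x\in\g_\infty$. By the Cameron-Martin theorem, the law of $g(t)e^x$ is equivalent to $\nu_t$. The same argument applies to every multiple of $x$, and left translations follow by inversion.
\end{proof}

\end{document}
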